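\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\per}{per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Real-rooted hafnians of joins and causal arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haglund conjectured that the hafnian of $zJ+A$ has only real zeros whenever $A$ is a real symmetric matrix with monotone hooks. We prove this for two families of arrays of arbitrary size. First, the property survives when two arrays are joined along a constant block. Second, it holds for the Gram matrix of a causal chain in Minkowski space, even after bordering by an arbitrary monotone row. The second family contains a nonempty open set of arrays in every size. In both proofs we introduce auxiliary variables in which the hafnian becomes stable, and then count the zeros that cross the origin as $z$ varies.

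We do not settle the conjecture in general. We close with examples showing that two natural multivariate strengthenings of it are false.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be the all-ones matrix. Haglund, Ono, and Wagner \cite{HOW99} conjectured that the permanent of $zJ+A$ has only real zeros if the columns of the real matrix $A$ are monotone. Br\"and\'en, Haglund, Visontai, and Wagner \cite{BHVW11} proved this by giving every column its own variable and showing that the resulting polynomial is stable.

The permanent counts perfect matchings of a complete bipartite graph. Its counterpart for the complete graph is the hafnian. Call a real symmetric matrix $A$ \emph{monotone} if each of its rows is weakly increasing once the diagonal entry is removed. These rows are the \emph{hooks} of the triangular array above the diagonal. Haglund proposed the following analog of the permanent conjecture.

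\begin{conj}[Monotone hook hafnian conjecture \cite{Hag00}]
\label{conj:mhh}
If $A$ is a monotone matrix of even size, then $\haf(zJ+A)$ has only real zeros.
\end{conj}

Haglund proved this for matrices with entries in $\{0,1\}$, which are the adjacency matrices of threshold graphs, and in some further special cases. Visontai \cite{Vis11} gave a multivariate generalization of the $\{0,1\}$ case. For permanents, the general statement follows from the $\{0,1\}$ case by a convexity argument applied to one column at a time. That argument does not carry over, because every entry of a symmetric array lies in two hooks. To our knowledge, Conjecture~\ref{conj:mhh} is open.

We do not prove the whole conjecture. We prove it for two families that go well beyond the $\{0,1\}$ case, and the precise definitions appear in Sections~\ref{sec:join} and~\ref{sec:causal}.

\begin{thm}
\label{thm:main}
Conjecture~\ref{conj:mhh} holds for every monotone array of even size that can be built by joins and duality from
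\begin{enumerate}
\item causal arrays of any size, including the array of size one, and
\item arrays of even size that become causal when one vertex is deleted.
\end{enumerate}
\end{thm}

Joins of single vertices already give all threshold graphs. More generally, they give all arrays whose entries are read off at the lowest common ancestors in a binary search tree. Causal arrays are, up to an additive constant, Gram matrices of sequences that move forward in time in Minkowski space. They have nonempty interior in the space of all arrays of a given size.

Our method differs from the one used for permanents in that we never prove stability in the variable $z$ itself. We fix a real value of $z$ and deform the hafnian by other variables in which it is stable. The deformed polynomial has a well-defined number of positive zeros. This number can change only when $z$ passes through a zero of the hafnian, and its total change accounts for all the zeros.

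Section~\ref{sec:prelim} sets up notation, recalls the results we quote, and proves the counting lemma. Section~\ref{sec:join} treats joins by means of a recurrence given by a stability-preserving operator. In Section~\ref{sec:causal} we prove a stability theorem for mixed hafnians and apply it to causal arrays. Section~\ref{sec:towards} discusses what stands in the way of the general case.

\section{Preliminaries}
\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$, and $\Sym(N)$ for the group of permutations of $[N]$. The all-ones vector is $\one$, and $b\otimes b'$ is the matrix with entries $b_ib'_j$. A vector is \emph{increasing} if its entries are real and weakly increasing. Zeros are always counted with multiplicity, and nonzero constants count as real-rooted. Every quoted result carries its source in its heading.

\subsection{Hafnians and Matchings}

An \emph{array} of size $N$ is a real symmetric $N\times N$ matrix whose diagonal is ignored. We view it as a weighting of the edges of the complete graph on $[N]$. For an array $B$, put
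\[
m_k(B)=\sum_{M}\ \prod_{\{i,j\}\in M}b_{ij},
\]
where $M$ runs over the matchings with $k$ edges. Thus $\haf(B)=m_{N/2}(B)$ for even $N$. Since we shall cut arrays into blocks, we need odd sizes as well.

\begin{defn}
For an array $A$ of size $N$, let
\[
P_A(z)=m_{\lfloor N/2\rfloor}(zJ+A).
\]
\end{defn}

Write $N=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. The polynomial $P_A$ has degree $m$. Its leading coefficient is $N!/(2^m m!)$, the number of maximum matchings of the complete graph. Expanding $P_A(z+y)$ in powers of $y$, we find that
\begin{equation}
\label{eq:deriv}
P_A^{(j)}(z)=2^{-j}\,(2j+\varepsilon)!\ m_{m-j}(zJ+A)\qquad(0\le j\le m).
\end{equation}

The \emph{dual} of $A$ is the array $A^\vee$ with entries $-a_{N+1-i,\,N+1-j}$. It is monotone if $A$ is, and
\begin{equation}
\label{eq:dual}
P_{A^\vee}(z)=(-1)^mP_A(-z).
\end{equation}
Finally, suppose that $N$ is odd and $b\in\R^N$. We write $A^b$ for the array of size $N+1$ obtained by adding a vertex that is joined to each $i\in[N]$ with weight $b_i$. For a real number $c$, we have
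\begin{equation}
\label{eq:border}
P_{A^{b+c\one}}(z)=P_{A^b}(z)+cP_A(z)\qquad\text{and}\qquad P_{A^{c\one}}(z)=(z+c)P_A(z).
\end{equation}

\subsection{Real Stable Polynomials}

Let $\HH$ be the open upper half-plane. A real polynomial in several variables is \emph{stable} if it is identically zero or has no zero with all variables in $\HH$. In one variable, a nonzero real polynomial is stable exactly when it is real-rooted. Stability is preserved by identifying variables and by giving a variable a real value; see \cite[Lemma 2.4]{Wag11}.

We use two theorems from the literature.

\begin{thm}[Monotone column permanent theorem \cite{BHVW11}]
\label{thm:mcp}
Let $b^1,\dots,b^N\in\R^N$ be increasing and let $\zeta_1,\dots,\zeta_N\in\HH$. Then
\[
\sum_{\sigma\in\Sym(N)}\ \prod_{s=1}^N\bigl(\zeta_s+b^s_{\sigma(s)}\bigr)\ne0 .
\]
\end{thm}

\begin{thm}[Heilmann and Lieb \cite{HL72}]
\label{thm:hl}
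If $B$ is an array with nonnegative entries, then $\sum_k m_k(B)x^k$ has only real zeros.
\end{thm}

We also need the classical fact that $1+s\,\partial/\partial t$ preserves real-rootedness for every real $s$. Indeed, if $f$ is nonconstant and real-rooted, then $f'(t)/f(t)$ is not real for $t\in\HH$. Lastly, a limit of real-rooted polynomials of the same degree as the limit is real-rooted.

\subsection{Counting Zeros}

The next lemma is a form of the familiar device of counting crossings of eigenvalue curves. We include a proof because multiplicities matter.

\begin{lem}
\label{lem:cross}
Let $g(s,t)$ be a real polynomial and let $s_0<s_1$. Suppose that for every $s\in[s_0,s_1]$ the polynomial $g(s,\cdot)$ is real-rooted, of a degree independent of $s$. Let $\nu(s)$ be its number of positive zeros. If $g(s_0,0)\neq0$ and $g(s_1,0)\neq0$, then $g(\cdot,0)$ has at least $|\nu(s_1)-\nu(s_0)|$ zeros in $(s_0,s_1)$.
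\end{lem}

\begin{proof}
The zeros of $g(s,\cdot)$ depend continuously on $s$. Hence $\nu$ is locally constant away from the finitely many zeros of $g(\cdot,0)$. Let $s_*\in(s_0,s_1)$ be one of these zeros, and suppose that $t=0$ is a zero of $g(s_*,\cdot)$ of multiplicity $r$. Then $\nu$ changes by at most $r$ across $s_*$. It suffices to show that $g(\cdot,0)$ vanishes to order at least $r$ at $s_*$.

For $s$ near $s_*$, let $t_1(s),\dots,t_r(s)$ be the zeros of $g(s,\cdot)$ near the origin. On a small circle about the origin,
\[
\sum_{k=1}^r t_k(s)^2=\frac1{2\pi i}\oint t^2\,\frac{\partial_t g(s,t)}{g(s,t)}\,dt ,
\]
so this sum is analytic in $s$. It vanishes at $s_*$ and is nonnegative on both sides of $s_*$, so it is $O((s-s_*)^2)$. As the $t_k(s)$ are real, each of them is $O(|s-s_*|)$. The other zeros stay bounded, and therefore $g(s,0)=O(|s-s_*|^r)$.
\end{proof}

\section{Joins}
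\label{sec:join}

\subsection{A Recurrence}

\begin{defn}
Let $A$ and $A'$ be arrays of sizes $p$ and $q$. Let $c$ be a real number that is at least every entry of $A$ and at most every entry of $A'$. The \emph{join} of $A$ and $A'$ along $c$ is the array
\[
A*_cA'=\begin{pmatrix}A&cJ\\ cJ&A'\end{pmatrix}
\]
of size $p+q$.
\end{defn}

A join of monotone arrays is monotone, and $(A*_cA')^\vee=A'^\vee*_{-c}A^\vee$. The polynomial of a join comes from that of the first block by applying a differential operator built from the second block.

\begin{lem}
\label{lem:rec}
Suppose that $p=2m+\varepsilon$ and $q=2m'+\varepsilon$ with $\varepsilon\in\{0,1\}$. Define
\[
G(z,t)=\sum_{j=0}^{m'}m_{m'-j}(zJ+A')\,(2z^2)^j\,P_A^{(j)}(t).
\]
Then $P_{A*_0A'}(z)=z^\varepsilon G(z,z)$.
\end{lem}

\begin{proof}
A perfect matching has $2j+\varepsilon$ edges between the two blocks, for some $j\ge0$. It consists of a matching with $m-j$ edges in the first block, a matching with $m'-j$ edges in the second block, and a bijection between the two sets of remaining vertices. Each edge of the bijection has weight $z$. Hence
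\[
P_{A*_0A'}(z)=\sum_{j=0}^{\min(m,m')}(2j+\varepsilon)!\,z^{2j+\varepsilon}\,m_{m-j}(zJ+A)\,m_{m'-j}(zJ+A'),
\]
and \eqref{eq:deriv} gives the claim.
\end{proof}

For example, if $p=q=2$ and the two blocks have entries $a\le 0\le a'$, then the lemma gives $(z+a)(z+a')+2z^2$.

\subsection{Real-Rootedness}

The following theorem does not require the blocks to be monotone.

\begin{thm}
\label{thm:join}
If $P_A$ and $P_{A'}$ are real-rooted, then so is $P_{A*_cA'}$.
\end{thm}

\begin{proof}
We first reduce to the case that $p$ and $q$ have the same parity. If they do not, then by \eqref{eq:dual} we may assume that $p$ is odd. Add to the first block a vertex all of whose edges have weight $c$. By \eqref{eq:border}, this multiplies both $P_A$ and $P_{A*_cA'}$ by $z+c$, and both blocks now have even size.

Translating $z$, we may take $c=0$. Replacing $A$ by $A-\delta J$ and $A'$ by $A'+\delta J$ only translates the zeros of $P_A$ and $P_{A'}$. So, letting $\delta\to0^+$ at the end, we may assume that the entries of $A$ are negative and those of $A'$ are positive. We use the notation of Lemma~\ref{lem:rec}.

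Fix $z\ge0$. The entries of $zJ+A'$ are positive, so Theorem~\ref{thm:hl} gives positive numbers $s_1,\dots,s_{m'}$, depending on $z$, such that
\[
\sum_{j=0}^{m'}m_{m'-j}(zJ+A')\,x^j=P_{A'}(z)\prod_{k=1}^{m'}(1+s_kx).
\]
Here $P_{A'}(z)>0$. It follows that
\[
G(z,t)=P_{A'}(z)\prod_{k=1}^{m'}\Bigl(1+2z^2s_k\frac{\partial}{\partial t}\Bigr)P_A(t).
\]
Every factor of this operator preserves real-rootedness and degree. Thus $g(z,t)=G(z,z+t)$ is real-rooted of degree $m$ in $t$, for each $z\geq 0$.

At $z=0$ we have $g(0,t)=P_{A'}(0)P_A(t)$. For $t\le0$ all entries of $tJ+A$ are negative, so $P_A(t)\ne0$. Hence all $m$ zeros of $g(0,\cdot)$ are positive. Now take $z_1>0$ so large that the entries of $z_1J+A$ are positive. By \eqref{eq:deriv}, we have $g(z_1,t)>0$ for all $t\ge0$. Lemma~\ref{lem:cross} shows that $G(z,z)$ has at least $m$ zeros in $(0,z_1)$.

So $P_{A*_0A'}$ has at least $m$ positive zeros. The same argument applied to the dual shows that it has at least $m'$ negative zeros. It is also divisible by $z^\varepsilon$. Its degree is $m+m'+\varepsilon$, so we have found all of its zeros.
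\end{proof}

Starting from single vertices, we obtain the following family.

\begin{cor}
\label{cor:tree}
Let $c_1\le\dots\le c_{N-1}$ be real and let $\pi\in\Sym(N-1)$. For $i<j$ put $a_{ij}=c_k$, where $k$ is the index with $i\le k<j$ for which $\pi(k)$ is largest. Then $A$ is monotone and $P_A$ is real-rooted.
\end{cor}

\begin{proof}
If $N\geq2$ and $\pi(k)=N-1$, then $A$ is the join along $c_k$ of its restrictions to $[k]$ and to $[N]\setminus[k]$. These restrictions are arrays of the same kind, so induction applies.
\end{proof}

We also recover Haglund's theorem.

\begin{cor}[Haglund \cite{Hag00}]
If $A$ is monotone with entries in $\{0,1\}$, then $P_A$ is real-rooted.
\end{cor}

\begin{proof}
If $a_{1N}=1$, then the last hook consists of ones. If $a_{1N}=0$, then the first hook consists of zeros. In either case $A$ is the join of a single vertex and a smaller monotone $\{0,1\}$ array.
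\end{proof}

\section{Causal Arrays}
\label{sec:causal}

\subsection{Definition and Examples}

Let $V=\R\times\R^d$, for any $d\ge0$, carry the Minkowski form
\[
\ip{x}{y}=x_0y_0-x_1y_1-\dots-x_dy_d ,
\]
which we extend bilinearly to complex vectors. Let $K=\{x:x_0\ge0,\ \ip xx\ge0\}$ be the future cone and $K^\circ$ its interior, and put $e=(1,0,\dots,0)$. We use three standard facts. First, $\ip xy\ge0$ for $x,y\in K$. Second, $\ip xy>0$ for $x\in K^\circ$ and $0\ne y\in K$. Third, the form is negative definite on the orthogonal complement of any vector of $K^\circ$.

\begin{defn}
A sequence $u_1,\dots,u_N$ in $V$ is a \emph{chain} if $u_{i+1}-u_i\in K$ for all $i<N$. It is a \emph{causal chain} if also $u_1\in K$. An array $A$ is \emph{causal} if there are a causal chain and a real number $c$ such that
\[
a_{ij}+c=\ip{u_i}{u_j}\qquad\text{for all } i\ne j .
\]
\end{defn}

Causal arrays are monotone, and deleting a vertex leaves a causal array. For instance, $a_{ij}=b_ib'_j+b'_ib_j$ is causal whenever $b$ and $b'$ are nonnegative and increasing, as one sees with $d=1$. This includes sums $b_i+b_j$ and products $b_ib_j$. The array $a_{ij}=ij-\min(i,j)$ comes from the chain $u_i=(i,1,\dots,1,0,\dots,0)$ with $i$ ones after the first coordinate.

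Causality can also be read off from mixed differences.

\begin{prop}
\label{prop:crit}
An array $A$ is causal if and only if its diagonal and a constant $c$ can be chosen so that, for $(g_{kl})=A+cJ$ and $g_{0l}=g_{k0}=0$, the matrix
\[
C=\bigl(g_{kl}-g_{k-1,l}-g_{k,l-1}+g_{k-1,l-1}\bigr)_{k,l=1}^N
\]
has nonnegative entries and at most one positive eigenvalue. In particular, the causal arrays of each size $N\geq2$ contain a nonempty open set.
\end{prop}

\begin{proof}
For a causal chain, $C$ is the Gram matrix of the vectors $u_1,u_2-u_1,\dots,u_N-u_{N-1}$ of $K$, so it has both properties.

Conversely, suppose that $C$ has both properties. If $C=0$, take the zero chain. Otherwise, write $C$ as the Gram matrix of vectors $\delta_1,\dots,\delta_N$ in $V$, with $d=N$. Each $\delta_k$ lies in $K\cup(-K)$. Their sum $\delta$ has $\ip\delta\delta>0$, so after a global change of sign we may assume that $\delta\in K^\circ$. Now $\ip{\delta_k}{\delta}\ge0$ forces $\delta_k\in K$, and we take $u_i=\delta_1+\dots+\delta_i$.

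For the last claim, note that both properties hold for all symmetric matrices near $C=J-\frac12I$.
\end{proof}

\subsection{Stable Mixed Hafnians}

The hafnian of a matrix $B$ of size $2n$ is a positive multiple of
\[
\sum_{\sigma\in\Sym(2n)}\ \prod_{r=1}^n b_{\sigma(2r-1),\sigma(2r)} .
\]
We refine this sum by allowing each factor its own matrix and its own variables. The variables range over the tube $V+iK^\circ$, a domain that also appears in the work of Lieb and Sokal \cite{LS81} on the Lee--Yang theorem.

\begin{thm}
\label{thm:mixed}
Let $N=2n+\ell$. For $1\le r\le n$, let $u^r_1,\dots,u^r_N$ be a chain, let $w_r\in V+iK^\circ$, and let $\kappa_r\ge0$. For $1\le s\le\ell$, let $b^s\in\R^N$ be increasing and let $\zeta_s\in\HH$. Then
\begin{equation}
\label{eq:mixed}
\sum_{\sigma\in\Sym(N)}\ \prod_{r=1}^n\Bigl(\bigl\langle u^r_{\sigma(2r-1)}+w_r,\,u^r_{\sigma(2r)}+w_r\bigr\rangle-\kappa_r\Bigr)\prod_{s=1}^{\ell}\bigl(\zeta_s+b^s_{\sigma(2n+s)}\bigr)\ne0 .
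\end{equation}
\end{thm}

The proof turns two linear factors into one quadratic factor at a time. It relies on the function
\[
\psi(x)=|x|-\Re x\qquad(x\in\mathbb C).
\]
Its sublevel sets are the convex regions bounded by parabolas that occur in the theory of continued fractions \cite{SW40}. The function $\psi$ is subadditive and positively homogeneous, and $\psi(x^2)=2(\Im x)^2$. By the triangle inequality, $\psi(x-\kappa)\ge\psi(x)$ for $\kappa\ge0$.

\begin{lem}
\label{lem:upper}
Let $\mu,\mu',\gamma\in\mathbb C$ with $\Im\mu\ge0$ and $\Im\mu'\ge0$. Suppose that $(\zeta+\mu)(\zeta'+\mu')+\gamma\ne0$ for all $\zeta,\zeta'\in\HH$. Then $\psi(-\gamma)\le2\,\Im\mu\,\Im\mu'$.
\end{lem}

\begin{proof}
Suppose not. Then $-\gamma=x^2$ for some $x$ with $\Im x>\sqrt{\Im\mu\,\Im\mu'}$. Choose $\lambda>0$ such that $\lambda\Im x>\Im\mu$ and $\lambda^{-1}\Im x>\Im\mu'$. The points $\zeta=\lambda x-\mu$ and $\zeta'=\lambda^{-1}x-\mu'$ lie in $\HH$ and contradict the hypothesis.
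\end{proof}

\begin{lem}
\label{lem:lower}
Let $Z=X+iY$ with $X\in V$ and $Y\in K^\circ$, and let $\kappa\ge0$. Then
\[
\psi\bigl(\ip ZZ-\kappa\bigr)\ge2\ip YY .
\]
\end{lem}

\begin{proof}
Write $X=\theta Y+X'$ with $\theta$ real and $\ip{X'}Y=0$. Then $\ip{X'}{X'}\le0$ and
\[
\ip ZZ-\kappa=(\theta+i)^2\ip YY-\bigl(\kappa-\ip{X'}{X'}\bigr).
\]
The claim follows because $\psi((\theta+i)^2)=2$ and subtracting a nonnegative number does not decrease $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We fix $N$ and use induction on $n$. The case $n=0$ is Theorem~\ref{thm:mcp}.

Let $n\ge1$, and fix all the data except those of the factor $r=n$. For a complex $N\times N$ matrix $B$, not necessarily symmetric, let $\Lambda(B)$ be the sum in \eqref{eq:mixed} with that factor replaced by $b_{\sigma(2n-1),\sigma(2n)}$. Then $\Lambda$ is linear. Exchanging the positions $2n-1$ and $2n$ shows that it is invariant under transposition. The induction hypothesis, with $\ell+2$ linear factors, gives
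\begin{equation}
\label{eq:hyp}
\Lambda\bigl((\zeta\one+b)\otimes(\zeta'\one+b')\bigr)\ne0
\end{equation}
for all increasing $b,b'$ and all $\zeta,\zeta'\in\HH$. Taking $b=b'=0$, we see that $\Lambda(J)\neq0$. We rescale $\Lambda$ so that $\Lambda(J)=1$.

For $1\le k<N$, let $f_k$ be the increasing vector with $k$ zeros followed by $N-k$ ones. Put
\[
\mu_k=\Lambda(f_k\otimes\one)=\Lambda(\one\otimes f_k),\qquad
\gamma_{kl}=\Lambda(f_k\otimes f_l)-\mu_k\mu_l,\qquad y_k=\Im\mu_k .
\]
With $b=f_k$ and $b'=0$, condition \eqref{eq:hyp} says that $\zeta+\mu_k\ne0$ on $\HH$. Hence $y_k\ge0$. With $b=f_k$ and $b'=f_l$, it says that $(\zeta+\mu_k)(\zeta'+\mu_l)+\gamma_{kl}\neq0$ on $\HH^2$. So Lemma~\ref{lem:upper} gives
\begin{equation}
\label{eq:cov}
\psi(-\gamma_{kl})\le2y_ky_l .
\end{equation}

Now let $B$ be the matrix of the $n$th factor. Dropping the index $n$, its entries are $\ip{u_i+w}{u_j+w}-\kappa$. Put $\delta_k=u_{k+1}-u_k\in K$, so that $u_i=u_1+\sum_k(f_k)_i\,\delta_k$. By linearity,
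\begin{equation}
\label{eq:Lambda}
\Lambda(B)=\ip ZZ-\kappa+\sum_{k,l}\ip{\delta_k}{\delta_l}\gamma_{kl},
\qquad\text{where } Z=w+u_1+\sum_k\mu_k\delta_k .
\end{equation}
Let $\eta=\sum_ky_k\delta_k$, a vector of $K$. Since $\ip{\delta_k}{\delta_l}\ge0$, inequality \eqref{eq:cov} and the subadditivity of $\psi$ give
\[
\psi\Bigl(-\sum_{k,l}\ip{\delta_k}{\delta_l}\gamma_{kl}\Bigr)\le2\sum_{k,l}\ip{\delta_k}{\delta_l}\,y_ky_l=2\ip\eta\eta .
\]
On the other hand, $\Im Z=\Im w+\eta$ with $\Im w\in K^\circ$. By Lemma~\ref{lem:lower},
\[
\psi\bigl(\ip ZZ-\kappa\bigr)\ge2\ip{\Im w+\eta}{\Im w+\eta}>2\ip\eta\eta .
\]
The two arguments of $\psi$ are therefore different, and \eqref{eq:Lambda} shows that $\Lambda(B)\ne0$.
\end{proof}

Setting $w_r=t_re$, we obtain a real stable polynomial.

\begin{cor}
\label{cor:stable}
For chains $u^r$, numbers $\kappa_r\ge0$ and increasing vectors $b^s$ as above, the polynomial
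\[
\sum_{\sigma\in\Sym(N)}\ \prod_{r=1}^n\Bigl(\bigl\langle u^r_{\sigma(2r-1)}+t_re,\,u^r_{\sigma(2r)}+t_re\bigr\rangle-\kappa_r\Bigr)\prod_{s=1}^{\ell}\bigl(\zeta_s+b^s_{\sigma(2n+s)}\bigr)
\]
is nonzero and stable in $t_1,\dots,t_n,\zeta_1,\dots,\zeta_\ell$.
\end{cor}

\subsection{Real-Rootedness}

In Corollary~\ref{cor:stable}, the variable $z$ of the conjecture appears as the real parameter $-\kappa_r$. Lemma~\ref{lem:cross} transfers real-rootedness to it.

\begin{thm}
\label{thm:causal}
Let $N=2n+1$. For $1\le r\le n$, let $u^r_1,\dots,u^r_N$ be a causal chain, and let $b\in\R^N$ be increasing. Then
\[
R(z)=\sum_{\sigma\in\Sym(N)}\bigl(z+b_{\sigma(N)}\bigr)\prod_{r=1}^n\Bigl(z+\bigl\langle u^r_{\sigma(2r-1)},u^r_{\sigma(2r)}\bigr\rangle\Bigr)
\]
has only real zeros.
\end{thm}

\begin{proof}
The polynomial $R$ has degree $n+1$ and leading coefficient $N!$, so it is enough to treat a dense set of data. After adding a small positive multiple of $e$ to every $u^r_i$, all these vectors lie in $K^\circ$. Then
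\[
L_{\sigma,r}(t)=\bigl\langle u^r_{\sigma(2r-1)}+te,\,u^r_{\sigma(2r)}+te\bigr\rangle
\]
is a monic quadratic in $t$ that is positive for $t\ge0$. After adding a small multiple of $\one$ to $b$, we may also assume that $R(0)\ne0$.

Consider first
\[
h(\tau,t)=\sum_{\sigma}\bigl(t+\tau+b_{\sigma(N)}\bigr)\prod_{r=1}^nL_{\sigma,r}(t).
\]
For every real $\tau$ it has degree $N$ in $t$, and it is real-rooted by Corollary~\ref{cor:stable}. For large $\tau$ it has no zero $t\ge0$. The polynomial $h(\tau,0)$ has degree one in $\tau$, and $h(0,0)=R(0)\ne0$. By Lemma~\ref{lem:cross}, the polynomial $h(0,\cdot)$ has at most one positive zero.

Next consider
\[
g(s,t)=\sum_{\sigma}\bigl((1+s)t-s^2+b_{\sigma(N)}\bigr)\prod_{r=1}^n\bigl(L_{\sigma,r}(t)-s^2\bigr).
\]
We have $g(0,t)=h(0,t)$ and $g(s,0)=R(-s^2)$. For every $s\ge0$, the polynomial $g(s,\cdot)$ has degree $N$. It is real-rooted by Corollary~\ref{cor:stable}, because $(1+s)t-s^2\in\HH$ whenever $t\in\HH$. Moreover,
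\[
\lim_{s\to\infty}s^{-2n-2}\,g(s,st)=N!\,(t-1)(t^2-1)^n .
\]
So for large $s$ the polynomial $g(s,\cdot)$ has exactly $n+1$ positive zeros and does not vanish at the origin.

By Lemma~\ref{lem:cross}, the polynomial $R(-s^2)$ has at least $n$ zeros with $s>0$. Hence $R$ has at least $n$ negative zeros. As $R$ is a real polynomial of degree $n+1$, its remaining zero is real as well.
\end{proof}

Taking all the chains equal gives the statement about hafnians.

\begin{cor}
\label{cor:border}
If $A$ is a causal array of odd size and $b$ is increasing, then $P_{A^b}$ is real-rooted.
\end{cor}

\begin{proof}
Translating $z$ and $b$, we may assume that $a_{ij}=\ip{u_i}{u_j}$ for a causal chain $u$. With $u^r=u$ for all $r$, the polynomial of Theorem~\ref{thm:causal} is $2^nn!\,P_{A^b}(z)$.
\end{proof}

The vector $b$ need not fit between the rows of $A$, so $A^b$ need not be monotone. By \eqref{eq:border}, the corollary shows that $P_{A^b}+cP_A$ is real-rooted for every real $c$.

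\begin{cor}
\label{cor:causal}
If $A$ is causal, then $P_A$ is real-rooted.
\end{cor}

\begin{proof}
If the size is even, apply Corollary~\ref{cor:border} to the first $N-1$ vertices, with $b$ the last hook. If the size is odd, apply it with $b=0$ and use \eqref{eq:border}.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every join or dual formed along the way is monotone exactly when the arrays it is formed from are monotone, so all the starting arrays are monotone. Those of the first kind have real-rooted polynomials by Corollary~\ref{cor:causal}. In an array of the second kind, the hook of the deleted vertex is increasing. After moving that vertex to the last position, Corollary~\ref{cor:border} applies. Real-rootedness is preserved by duality, by \eqref{eq:dual}, and by joins, by Theorem~\ref{thm:join}.
\end{proof}

\section{Towards the General Conjecture}
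\label{sec:towards}

The auxiliary variables used above may look less natural than the column variables of Theorem~\ref{thm:mcp}. However, the two most direct ways of splitting $z$ into several variables both fail, already for $\{0,1\}$ arrays.

\subsection{One Variable for Each Vertex}

Give the edge $\{i,j\}$ the weight $z_{\max(i,j)}+a_{ij}$. Take $N=4$, with $a_{34}=1$ and all other entries zero. The hafnian is
\[
z_2(z_4+1)+2z_3z_4 .
\]
It vanishes at $(z_2,z_3,z_4)=(3+i,\,-2+i,\,i)$, so it is not stable.

\subsection{One Variable for Each Edge of the Matching}

For monotone arrays $A_1,\dots,A_n$ of size $2n$, consider
\[
\sum_{\sigma\in\Sym(2n)}\ \prod_{r=1}^n\bigl(z_r+(A_r)_{\sigma(2r-1),\sigma(2r)}\bigr).
\]
Stability of this polynomial would imply Conjecture~\ref{conj:mhh}, but it fails for $n=3$. Let $A_1=A_2$ have entry $1$ when $i,j\ge3$ and entry $0$ otherwise. Let $A_3$ have entry $0$ when $\{i,j\}=\{1,2\}$ and entry $1$ otherwise. Sorting the permutations by the positions of $1$ and $2$, we find that the sum is $48$ times
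\[
z_3(z_1+1)(z_2+1)+(z_3+1)(14z_1z_2+5z_1+5z_2).
\]
At $z_3=-9/8$ and $z_1=z_2=z$, this equals $-(23z^2+28z+9)/8$, whose zeros are not real.

\subsection{An Open Problem}

The proof of Theorem~\ref{thm:mixed} uses the two conditions of Proposition~\ref{prop:crit} separately. Nonnegativity of the mixed differences lets us add up the inequalities \eqref{eq:cov}. The condition on the eigenvalues is needed only for Lemma~\ref{lem:lower}. We have not been able to remove the second condition, and doing so seems a natural next step.

\begin{prob}
Prove Conjecture~\ref{conj:mhh} for the arrays $a_{ij}=\sum_{k\le i,\ l\le j}c_{kl}$, where $(c_{kl})$ is an arbitrary symmetric matrix with nonnegative entries.
\end{prob}

\end{document}
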